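\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{estimator}{Estimator}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\that}{\widehat{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{\bf Entangled location estimation without radial symmetry:\\ sharp rates in every dimension}
\author{Claude}
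\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the common center of $n$ independent random vectors in $\R^d$ whose distributions are unknown and may all differ. The distributions are centrally symmetric with unimodal marginals. In some unknown order, their covariances are bounded by $\sigma_1^2S\preceq\dots\preceq\sigma_n^2S$, where $\sigma_i=\infty$ is allowed. We show that the minimax error at confidence $1-\delta$ is, up to absolute constants,
\[
\sqrt{\frac{\tr S}{\sum_i\sigma_i^{-2}}}+\sqrt{\|S\|_\op}\,\Delta,
\qquad\text{where}\qquad
\sum_{i=1}^n i\min\Big\{\frac{\Delta}{\sigma_i},\frac{\Delta^3}{\sigma_i^3}\Big\}=\sqrt{n\log^3(1/\delta)} .
\]
This holds for every $d$, every $\delta\le1/n$, and every sequence $(\sigma_i)$ whose smallest value occurs at least $C\log(1/\delta)$ times. One polynomial-time estimator attains the rate without knowing $(\sigma_i)$ or $S$. The first term is the error with known covariances, so the price of heterogeneity does not grow with the dimension. The best previous result covered Gaussian data with two noise classes and more accurate samples than dimensions, and lost polylogarithmic factors; we resolve the case it left open. The main step uses symmetry alone. It produces a list of polynomially many points, one of which is as accurate as the best weighted mean with at least logarithmic effective sample size.
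\end{abstract}

\section{Introduction}

Data pooled from many sensors, annotators or laboratories often measure one quantity with very different and unrecorded precision. If each source contributes a single observation, the precisions cannot be estimated one at a time, and inverse-variance weighting is unavailable. Chierichetti et al.~\cite{CDKL} formalized this problem for Gaussian data. Pensia, Jog, and Loh~\cite{PJL} extended it to symmetric unimodal distributions and left open the optimal error for general collections of variances. Their sharpest multivariate bounds need radial symmetry. Under central symmetry, they obtain an error of order $\sqrt{dn}$ when logarithmically many samples are accurate.

Much has since been learned in one dimension. Devroye et al.~\cite{DLLZ} gave adaptive estimators for symmetric noise. Liang and Yuan~\cite{LY} proved lower bounds in the \emph{subset-of-signals} model, in which an unknown set of $m$ Gaussian samples has variance at most $1$ and the other variances are arbitrary. Compton and Valiant~\cite{CV24} matched these bounds up to logarithms, showing that the error is
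\[
f(n,m)=\max\big\{(n/m^4)^{1/2},(n/m^4)^{1/6}\big\}.
\]
Later work gave instance-dependent bounds in terms of the Hellinger modulus~\cite{CV25,HSS}. Spherical Gaussians in dimension $d\ge2$ are easier than univariate ones, and nearly allow the known-variance rate~\cite{CDKL,CV24}.

For general covariances, the strongest result we know is due to Diakonikolas, Kane, Liu, and Pittas~\cite{DKLP}. They consider Gaussian samples, $m$ of which have covariance at most $I_d$. Given $m$, their polynomial-time algorithm has error $(\log n)^{O(1)}(\sqrt{d/m}+f(n,m))$ with probability $0.99$, provided $m\ge d\log^C(dn/m)$. They pose the case of smaller $m$ as an open problem. Their analysis uses the fact that a Gaussian remains Gaussian after reweighting by a Gaussian kernel. The survey~\cite{Survey} lists high-dimensional heteroskedastic estimation among current open directions.

In this paper, we determine the minimax error for the nonparametric problem: central symmetry, arbitrary dimension, heavy tails, and a general sequence of covariance bounds. The cost of dimension and the cost of heterogeneity turn out to \emph{add}. This contrasts with heteroskedastic regression, where Compton and Schramm~\cite{CS} show that they multiply.

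The reason is a property of the Cauchy weight $1/(1+\|x\|_2^2)$. For any data set, the associated estimating equation is ill-conditioned in at most two directions. A rough estimate of the center therefore yields a plane that passes much closer to the center, and only two coordinates remain to be found. A suitable choice of metric inside the weight makes this work at every confidence level.

Our contributions are as follows:
\begin{itemize}
\item Under symmetry alone, we compute a list of at most $n^4$ points, one of which attains the sub-Gaussian error of the best weighted mean with at least logarithmic effective sample size (Theorem~\ref{thm:list}).
\item We reduce the multivariate problem to the univariate one, for any univariate estimator (Theorem~\ref{thm:reduction}).
\item We give a polynomial-time estimator (Theorem~\ref{thm:upper} and Proposition~\ref{prop:time}) and a matching lower bound (Theorem~\ref{thm:lower}), which together give the rate in the abstract. In the model of~\cite{DKLP}, the result covers all $m\ge C\log n$ and all $d$.
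\item We find the minimax rate in the subset-of-signals model when unimodality is dropped (Theorem~\ref{thm:sym}).
\end{itemize}

Several ingredients come from earlier work. Reweighting around a current estimate, treating high-variance directions with a univariate estimator, and comparing candidates along the lines joining them all appear in~\cite{DKLP}. Cauchy weights are classical in robust statistics~\cite{Maronna}. Our uniform bounds use Gaussian PAC-Bayesian perturbations in the manner of Catoni and Giulini~\cite{CG}. Our univariate estimator is a multiscale form of the reflection test of~\cite{CV25}, and its analysis builds on the balance argument of~\cite{CV24}. The lower bound extends the two-scale constructions of~\cite{LY,HSS}. For list decoding with arbitrary outliers, including the strategy of searching a low-dimensional subspace, see~\cite{CSV,CCKL}.

Section~\ref{sec:setup} describes the model and three basic estimators, which Section~\ref{sec:individual} analyzes. Section~\ref{sec:hybrid} combines them, and Section~\ref{sec:minimax} establishes optimality. Section~\ref{sec:computation} treats computation, and Section~\ref{sec:relax} removes unimodality. Proofs appear in the appendices.

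\medskip\noindent\textbf{Notation:} The symbols $C,c>0$ denote absolute constants that may change between occurrences, and $\asymp$ denotes equality up to such constants. We write $\|\cdot\|_2$, $\|\cdot\|_\op$ and $\|\cdot\|_*$ for the Euclidean, operator and nuclear norms, and $\phi_s$ for the density of $\cN(0,s^2)$.

\section{Problem setup}\label{sec:setup}

We observe independent vectors $X_i=\mu+Z_i\in\R^d$ for $1\le i\le n$. We use two conditions:
\begin{itemize}
\item[(S)] Each $Z_i$ has the same law as $-Z_i$.
\item[(U)] For each $i$ and each unit vector $v$, the law of $\langle v,Z_i\rangle$ is unimodal: apart from a possible atom at $0$, it has a density that is nonincreasing in $|x|$.
\end{itemize}
Both hold for centered Gaussians of any covariance, symmetric log-concave laws, unimodal elliptical laws, and mixtures of these.

A \emph{profile} is a sequence $\sigma=(\sigma_1\le\dots\le\sigma_n)$ in $(0,\infty]$ with $\sigma_1<\infty$. It is \emph{$m_0$-flat} if its smallest value occurs at least $m_0$ times. For a nonzero matrix $S\succeq0$, let $\cU(\sigma,S)$ be the class of models that satisfy (S), (U) and, for some permutation $\pi$,
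\[
\E\big[Z_{\pi(i)}Z_{\pi(i)}^T\big]\preceq\sigma_i^2S\qquad\text{whenever }\sigma_i<\infty .
\]
The covariances need not be proportional to $S$ or to each other. Let $\cG(\sigma,S)$ be the subclass of Gaussian models, possibly degenerate. The minimax error of a class $\mathcal P$ is
\[
R_\delta(\mathcal P)=\inf\Big\{r:\ \text{some estimator satisfies }\sup_{\mathcal P}\Prob(\|\muhat-\mu\|_2>r)\le\delta\Big\}.
\]

\subsection{Estimators}

Fix a parameter $L\ge1$, which will later equal $\log(n/\delta)$. Let $\cA=\{A\succeq0:\tr A\le1\}$. For $A\in\cA$, define
\[
M_A=A+\frac{I_d}{L},\qquad w_A(x)=\frac1{1+x^TM_Ax}.
\]
For a tuple of vectors $y=(y_i)$, define
\[
W_A(y)=\sum_iw_A(y_i),\qquad G_A(y)=\sum_iw_A(y_i)\,y_i,\qquad V_A(y)=\sum_iw_A(y_i)^2\,y_iy_i^T .
\]
For $V\succeq0$, put $\|V\|_{(L)}=\|V\|_\op+\tr(V)/L=\max_{A\in\cA}\tr(M_AV)$. We call $A$ \emph{balanced} for $y$ if
\begin{equation}\label{eq:balanced}
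\|V_A(y)\|_{(L)}\le\tfrac98W_A(y).
\end{equation}
Lemma~\ref{lem:balanced} below shows that a balanced $A$ always exists and is easy to find.

\begin{estimator}[Plane]
Given $\theta\in\R^d$ and $\rho>0$, let $y_i=(X_i-\theta)/\rho$ and find a balanced $A$ for $y$. Write
\[
K:=\frac{2V_A(y)M_A}{W_A(y)}=K_1+K_2,
\]
where $K_1$ consists of the two leading terms of the singular value decomposition of $K$. Output
\[
\Pi(\theta,\rho)=\theta+\rho\,(I_d-K_2)^{-1}\Big(\frac{G_A(y)}{W_A(y)}+\operatorname{range}(K_1)\Big).
\]
\end{estimator}

Lemma~\ref{lem:plane} shows that the inverse exists, so $\Pi(\theta,\rho)$ is an affine subspace of dimension at most two.

\begin{estimator}[List]
Let $\kappa=32$, $\eta_0=1/(12000\kappa)$ and $T=\lceil\log_\kappa(2\kappa\sqrt n)\rceil$. We grow a forest whose nodes are pairs $(\theta,r)$ of a center and a radius.

For each ordered pair with $X_i\ne X_j$, there is a root $(X_i,r)$, where $r$ is the least integer power of $\kappa$ that is at least $\|X_i-X_j\|_2$. To expand a node $(\theta,r)$, let $p$ be the orthogonal projection of $\theta$ onto $\Pi(\theta,r/\eta_0)$, and let $e_1,e_2$ be an orthonormal basis for the directions of this plane (zero vectors are used if its dimension is smaller). The children are
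\[
\Big(p+\frac r{2\kappa}(j_1e_1+j_2e_2),\ \frac r\kappa\Big),\qquad j_1,j_2\in\{-2\kappa,\dots,2\kappa\}.
\]
Output the data points together with the centers of all nodes of depth at most $T$.
\end{estimator}

The last estimator is univariate. Let $k=\lceil\log_2n\rceil+1$, and put $J_0=[0,1)$, $J_j=[2^{j-1},2^j)$ for $1\le j\le k$, and $J_{k+1}=[2^k,\infty)$. For $c\in\R$ and $r\ne0$, we call the sets $c+rJ_j$ the \emph{cells} of the \emph{ladder} $(c,r)$. For a finite measure $\nu$ on $\R$, let
\[
h_\nu(c,r)=\Big(\sqrt{\nu(c+rJ_j)}\Big)_{j=0}^{k+1}.
\]
The mirror image of the ladder $(c,r)$ about a point $t$ is the ladder $(2t-c,-r)$.

\begin{estimator}[Reflection]
Given at most $n$ real observations with counting measure $N$, output a minimizer $\that$ of
\[
D(t)=\max_{c,r}\big\|h_N(c,r)-h_N(2t-c,-r)\big\|_2 .
\]
\end{estimator}

\subsection{Population-level properties}

Let $\chi(x)=\min\{x,x^3\}$. For a profile $\sigma$, define
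\[
\tau(\sigma)=\Big(\sum_i\sigma_i^{-2}\Big)^{-1/2},\qquad
F_\sigma(\Delta)=\sum_{i=1}^ni\,\chi(\Delta/\sigma_i),\qquad
m_\sigma(t)=\#\{i:\sigma_i\le t\}.
\]
The function $F_\sigma$ increases continuously from $0$ to $\infty$. Let $\Delta_L(\sigma)$ be the solution of
\begin{equation}\label{eq:Delta}
F_\sigma(\Delta)=\sqrt{nL^3}.
\end{equation}
The next lemma is proved in Appendix~\ref{app:pop}.

\begin{lemma}\label{lem:pop}
The following statements hold.
\begin{itemize}
\item[(i)] For $b\ge1$, we have $F_\sigma(b\Delta)\ge bF_\sigma(\Delta)$. Hence $F_\sigma(\Delta)\le b\sqrt{nL^3}$ implies $\Delta\le b\Delta_L(\sigma)$, and $\Delta_L(\sigma)\le\Delta_{bL}(\sigma)\le b^{3/2}\Delta_L(\sigma)$.
\item[(ii)] $\tau(\sigma)\sqrt L\le\Delta_L(\sigma)$.
\item[(iii)] If $n\ge32L$, then $\sigma_{\lfloor n/4\rfloor}\ge\frac16\Delta_L(\sigma)\sqrt{n/L}$.
\end{itemize}
\end{lemma}

\subsection{Examples}

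\begin{example}[Equal scales]
If $\sigma_i\equiv1$ and $L\le n$, then $\tau=n^{-1/2}$ and $\Delta_L\asymp\sqrt{L/n}$. Our rate becomes the familiar sub-Gaussian rate of~\cite{LM,Hopkins}.
\end{example}

\begin{example}[Subset of signals]\label{ex:sos}
If $\sigma_i=1$ for $i\le m$ and $\sigma_i=\infty$ otherwise, then $\tau=m^{-1/2}$ and
\[
\Delta_L\asymp\max\{u,u^{1/3}\},\qquad u=\frac{\sqrt{nL^3}}{m^2}.
\]
\end{example}

\begin{example}[Many scales]
Let $\sigma_i=\max\{i,m_0\}^{2/3}$ with $m_0\asymp L\asymp\log n$. Then $\tau\asymp(\log n)^{1/6}$ and $\Delta_L\asymp(n\log n)^{1/6}$. About $\log n$ dyadic scales contribute equally to~\eqref{eq:Delta}. Applying Example~\ref{ex:sos} at the best single threshold would lose a factor $(\log n)^{1/3}$.
\end{example}

\section{Performance analysis of individual estimators}\label{sec:individual}

\subsection{Concentration inequalities}

The plane estimator chooses its metric from the data, so we need bounds that hold for all $A\in\cA$ at once. The following bounds involve neither the dimension nor any moments. Both lemmas in this subsection are proved in Appendix~\ref{app:conc}.

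\begin{lemma}\label{lem:conc}
Let $z=(z_i)$ be independent symmetric random vectors, and fix $\epsilon>0$. Each of the following holds with probability at least $1-e^{-L}$:
\begin{align}
\|G_A(z)\|_2&\le3\epsilon\,\|V_A(z)\|_{(L)}+5L/\epsilon&&\text{for all }A\in\cA,\label{eq:G}\\
W_A(z)&\ge\tfrac12\,\E W_A(z)-4L&&\text{for all }A\in\cA.\label{eq:W}
\end{align}
\end{lemma}

The proof writes $w_A$ as a Gaussian average of functions whose mean square is at most $6w_A^2$. This is why the squared weights in $V_A$ suffice in~\eqref{eq:G}.

\begin{lemma}\label{lem:ladder}
Let $n\ge2$. Let $N$ be the counting measure of at most $n$ independent real random variables, and let $\nu=\E N$. For $\delta'\in(0,1/2)$, with probability at least $1-\delta'$,
\[
\sup_{c,r}\|h_N(c,r)-h_\nu(c,r)\|_2\le C\sqrt{\log(n/\delta')}.
\]
\end{lemma}

\subsection{Plane estimator}

The next lemma is deterministic. It is proved in Appendix~\ref{app:plane}.

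\begin{lemma}\label{lem:plane}
The matrix $K_2$ always satisfies $\|K_2\|_\op\le3/4$. Moreover, let $\rho>0$, $\epsilon,\eta\in(0,1]$ and $z_i=Z_i/\rho$. Suppose that~\eqref{eq:G} holds and that $W_A(z)\ge L/\epsilon^2$ for all $A\in\cA$. Then every $\theta$ with $\|\theta-\mu\|_2\le\eta\rho$ satisfies
\[
\operatorname{dist}\big(\mu,\Pi(\theta,\rho)\big)\le3000\,\rho\,(\epsilon+\eta^2).
\]
\end{lemma}

\begin{remark}
The derivative of $G_A(y)$ under a common shift of the $y_i$ is $W_A(y)(I_d-K)$. The matrix $V_A$ thus plays two roles: it is the variance proxy in~\eqref{eq:G}, and it measures how far this derivative is from a multiple of the identity. Condition~\eqref{eq:balanced} controls both. In particular, it gives $\|K\|_*\le9/4$, so at most two singular values of $K$ exceed $3/4$. The underlying inequality is $w_A(x)^2\,x^TM_Ax\le w_A(x)$, and it has no analog for a Gaussian kernel.
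\end{remark}

\subsection{List estimator}

We compare the list with an oracle that knows all the distributions and forms a weighted mean. Call $a\in\R^n$ a \emph{weight vector} if $\sum_ia_i=1$ and $Z_i$ has a finite covariance $\Sigma_i$ whenever $a_i\ne0$. The weighted mean $\sum_ia_iX_i$ has covariance $\Sigma_a=\sum_ia_i^2\Sigma_i$ and effective sample size $\|a\|_2^{-2}$. Define
\[
r_L(a)=\sqrt{\tr\Sigma_a+L\|\Sigma_a\|_\op}.
\]
For Gaussian data, this is the order of the error of the weighted mean at confidence $1-e^{-L}$. The following theorem is proved in Appendix~\ref{app:list}.

\begin{theorem}\label{thm:list}
There is an absolute constant $C_1$ with the following property. Assume (S), and let $a$ be any weight vector with $\|a\|_2^{-2}\ge C_1L$. Then the list has at most $n^4$ points, and with probability at least $1-e^{-L}\log n$ one of them lies within $\sqrt{C_1}\,r_L(a)$ of $\mu$.
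\end{theorem}

\begin{remark}
Suppose that $m\ge C\log n$ samples have covariance at most $S$ and the rest are arbitrary symmetric vectors. Then some point of the list has error at most $C\sqrt{(\tr S+\|S\|_\op\log n)/m}$, with high probability. The bound is the same as if the other $n-m$ samples had been removed. A list is needed for such a statement: by Theorem~\ref{thm:sym}, no single estimate has bounded error when $m\le c\sqrt n$.
\end{remark}

\subsection{Reflection estimator}

The univariate bound is stated so that it applies to a random half of the data. It is proved in Appendix~\ref{app:reflect}.

\begin{theorem}\label{thm:reflect}
Let $\delta'\in(0,1/2)$ and $L'=\log(n/\delta')$, and let $\sigma$ be a $CL'$-flat profile of length $n$. Consider at most $n$ independent real observations, each symmetric and unimodal about $t^*$. Suppose that for every $t>0$, at least $m_\sigma(t)/4$ of them have variance at most $t^2$. Then $|\that-t^*|\le C\Delta_{L'}(\sigma)$ with probability at least $1-\delta'$.
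\end{theorem}

\section{Hybrid estimator}\label{sec:hybrid}

The hybrid estimator builds the list from one half of the data and selects from it with the other half.

\begin{estimator}[Hybrid]
Given $\delta\in(0,1/2)$, set $L=\log(n/\delta)$.
\begin{enumerate}
\item Assign each index to $I_1$ or $I_2$ by an independent fair coin.
\item Run the list estimator on $(X_i)_{i\in I_1}$. Let $\theta_1,\theta_2,\dots$ be its distinct points.
\item For each unordered pair $\{j,l\}$, let $v_{jl}$ be a unit vector parallel to $\theta_j-\theta_l$. Apply the reflection estimator to $(\langle v_{jl},X_i\rangle)_{i\in I_2}$, and call the result $\that_{jl}$.
\item Output a point $\muhat=\theta_j$ that minimizes $\max_{l\ne j}|\langle v_{jl},\theta_j\rangle-\that_{jl}|$.
\end{enumerate}
\end{estimator}

We first give a guarantee that allows any univariate estimator in Step 3. The two theorems of this section are proved in Appendix~\ref{app:hybrid}.

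\begin{theorem}\label{thm:reduction}
Assume (S), and let $a$ be a weight vector with $\|a\|_2^{-2}\ge16C_1L$. Use any univariate estimator in Step 3. Suppose that, with probability at least $1-\delta/4$, the set $I_2$ has the following property: for each fixed unit vector $v$, that estimator recovers $\langle v,\mu\rangle$ from $(\langle v,X_i\rangle)_{i\in I_2}$ within error $\xi$, with probability at least $1-\delta/(2n^8)$. Then, with probability at least $1-\delta$,
\[
\|\muhat-\mu\|_2\le C\,r_L(a)+2\xi .
\]
\end{theorem}

The required univariate failure probability does not depend on $d$. A net of the unit sphere would require it to be exponentially small in $d$. Combining Theorems~\ref{thm:reflect} and~\ref{thm:reduction} gives the main upper bound.

\begin{theorem}\label{thm:upper}
Let $\delta\in(0,1/2)$ and $L=\log(n/\delta)$. For every $d$, every $S$, every $CL$-flat profile $\sigma$, and every model in $\cU(\sigma,S)$, the hybrid estimator satisfies
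\[
\|\muhat-\mu\|_2\le C\Big(\tau(\sigma)\sqrt{\tr S}+\Delta_L(\sigma)\sqrt{\|S\|_\op}\Big)
\]
with probability at least $1-\delta$.
\end{theorem}

The estimator uses only the data and $\delta$, so one may apply the theorem to whichever valid pair $(\sigma,S)$ gives the best bound. A profile that is not flat can be replaced by $\max\{\sigma_i,\sigma_{\lceil CL\rceil}\}$. As in~\cite{PJL}, this measures the error from the $\lceil CL\rceil$-th smallest scale.

\begin{remark}
In Example~\ref{ex:sos} with $S=I_d$, the error is at most
\begin{equation}\label{eq:sos}
C\bigg(\sqrt{\frac dm}+\Big(\frac{nL^3}{m^4}\Big)^{1/6}+\Big(\frac{nL^3}{m^4}\Big)^{1/2}\bigg)\qquad\text{for all }m\ge CL\text{ and all }d.
\end{equation}
This answers the question of~\cite{DKLP} about small $m$, down to the logarithmic threshold that the univariate bound of~\cite{CV24} also requires. It removes all logarithms from the term $\sqrt{d/m}$, and it needs neither Gaussianity nor knowledge of $m$.

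For $m\asymp L\asymp\log n$, the bound is of order $\sqrt{(d+n)/\log n}$. The argument in~\cite{PJL} that $\sqrt{dn}$ is unavoidable under central symmetry places a separate hard instance on each coordinate. Inequality~\eqref{eq:sos} shows that this obstruction disappears when the same samples are accurate in all directions.
\end{remark}

\section{Minimax bounds}\label{sec:minimax}

The matching lower bound already holds for Gaussian data, and for estimators that know $\sigma$ and $S$. It is proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $\delta\le1/64$ and $\ell=\log(1/\delta)$. For every $S$ and every $C\ell$-flat profile $\sigma$,
\[
R_\delta\big(\cG(\sigma,S)\big)\ge c\Big(\tau(\sigma)\sqrt{\tr S}+\Delta_\ell(\sigma)\sqrt{\|S\|_\op}\Big).
\]
\end{theorem}

If $\delta\le1/n$, then $\ell\le L\le2\ell$. Theorems~\ref{thm:upper} and~\ref{thm:lower} and Lemma~\ref{lem:pop}(i) therefore give the main result.

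\begin{corollary}\label{cor:main}
For $\delta\le1/n$, every dimension, every $S$, and every $C\log(1/\delta)$-flat profile $\sigma$,
\[
R_\delta\big(\cG(\sigma,S)\big)\asymp R_\delta\big(\cU(\sigma,S)\big)\asymp\tau(\sigma)\sqrt{\tr S}+\Delta_{\log(1/\delta)}(\sigma)\sqrt{\|S\|_\op}.
\]
The hybrid estimator attains this rate for all such $(\sigma,S)$ simultaneously.
\end{corollary}

Thus Gaussian noise is least favorable, up to constants, among all symmetric laws with unimodal marginals. For $1/n<\delta\le1/64$ and $CL$-flat profiles, the two bounds still agree in the first term, and differ by a factor of at most $C(\log n)^{3/2}$ in the second.

\begin{remark}
The profile consists of upper bounds, so a particular model may be easier than its class. Radially symmetric models are one example. Theorem~\ref{thm:reduction} can transfer finer univariate guarantees, such as those of~\cite{HSS} for Gaussian data, to higher dimensions. The resulting bound involves the worst one-dimensional projection.
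\end{remark}

\section{Computation in high dimensions}\label{sec:computation}

We count arithmetic operations on real numbers, including square roots and rounding to a power of $\kappa$, and charge $\mathrm{poly}(d)$ for an eigenvalue or singular value decomposition. A balanced metric is found by applying the Frank--Wolfe method~\cite{FW} to the convex function $A\mapsto W_A(y)$. The two statements below are proved in Appendix~\ref{app:comp}.

\begin{lemma}\label{lem:balanced}
Start from $A=0$. While $A$ is not balanced for $y$, replace it by $(1-\gamma)A+\gamma vv^T$, where $\gamma=1/(36L)$ and $v$ is a leading unit eigenvector of $V_A(y)$. This procedure stops after at most $576L\log(L+1)$ updates.
\end{lemma}

Our guarantees are vacuous if $L>n$, and we make no claim if either half of the sample is empty. In these cases we let the estimator return $X_1$.

\begin{proposition}\label{prop:time}
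The hybrid estimator can be computed in $\mathrm{poly}(n,d)$ time.
\end{proposition}

\section{Relaxing unimodality}\label{sec:relax}

Condition (U) was used only in Theorem~\ref{thm:reflect}. Let $\cS(m,S)$ be the class of models that satisfy (S) and in which at least $m$ samples have covariance at most $S$. The following theorem is proved in Appendix~\ref{app:sym}.

\begin{theorem}\label{thm:sym}
Let $\delta\le1/64$, $\ell=\log(1/\delta)$ and $L=\log(n/\delta)$.
\begin{itemize}
\item[(i)] If $m\ge C\sqrt{nL}$, then for every model in $\cS(m,S)$, the hybrid estimator satisfies, with probability at least $1-\delta$,
\[
\|\muhat-\mu\|_2\le C\bigg(\sqrt{\frac{\tr S}m}+\frac{\sqrt{nL\|S\|_\op}}m\bigg).
\]
\item[(ii)] If $m\ge C\ell$, then
\[
R_\delta(\cS(m,S))\ge c\bigg(\sqrt{\frac{\tr S}m}+\frac{\sqrt{n\ell\|S\|_\op}}m\bigg).
\]
If also $m\le\sqrt{n\ell/32}$, then $R_\delta(\cS(m,S))=\infty$.
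\end{itemize}
\end{theorem}

For $S=I_d$, the error is about $\sqrt{d/m}+\sqrt n/m$, whereas the usual bound for the coordinatewise median is about $\sqrt{dn}/m$.

\section{Conclusion}

For symmetric data, unknown heterogeneity adds a one-dimensional term to the error of an oracle weighted mean. Under unimodality, this term is given by equation~\eqref{eq:Delta}, and one polynomial-time estimator attains the resulting minimax rate in every dimension.

Some questions remain. We have not determined the logarithmic factors in the second term when $\delta$ is constant, or the rate when the most accurate samples number fewer than $C\log(n/\delta)$. Our constants and the degree of the running time are large, and it would be useful to find a practical version of the list estimator.

\appendix

\section{Proof of Lemma~\ref{lem:pop}}\label{app:pop}

Part (i) follows from $\chi(bx)\ge b\chi(x)$ and the monotonicity of $F_\sigma$.

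For (ii), let $y_i=\tau(\sigma)\sqrt L/\sigma_i$. The $y_i$ are nonincreasing and $\sum_iy_i^2=L$, so $iy_i^2\le L$. Hence
\[
F_\sigma\big(\tau(\sigma)\sqrt L\big)\le\sum_iiy_i^3\le L\sum_iy_i\le L\sqrt{nL}.
\]

For (iii), let $n_0=\lfloor n/4\rfloor\ge n/8$ and $x=\Delta_L(\sigma)/\sigma_{n_0}$. Keeping the first $n_0$ terms in~\eqref{eq:Delta} gives $\chi(x)\le128(L/n)^{3/2}<1$. Therefore $\chi(x)=x^3$ and $x\le6\sqrt{L/n}$. \qed

\section{Proofs of concentration inequalities}\label{app:conc}

\subsection{Proof of Lemma~\ref{lem:conc}}

We use the standard PAC-Bayesian inequality~\cite{CG}. Let $Q_0$ be a probability measure, and let $\Phi(\omega)$ be a jointly measurable function of $\omega$ and the data with $\E e^{\Phi(\omega)}\le1$ for each $\omega$. Then, with probability at least $1-e^{-L}$,
\begin{equation}\label{eq:pac}
\int\Phi\,dQ\le\KL(Q\|Q_0)+L\qquad\text{for all probability measures $Q$ under which $\Phi$ is integrable.}
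\end{equation}
This follows from Markov's inequality for $\int e^\Phi dQ_0$ and the variational formula for relative entropy.

\paragraph{A representation of the weight.}
For $t\ge0$, let
\[
\psi(t)=2\int_0^1(1-s)e^{-st/2}\,ds,\qquad\text{so that}\qquad0\le\psi(t)\le\min\{1,4/t\}.
\]
For $g=(g_1,\dots,g_6)\in(\R^d)^6$, put $\psi_g(x)=\psi\big(\sum_{j}\langle g_j,x\rangle^2\big)$. Suppose that the $g_j$ are independent $\cN(0,M_A)$ vectors, and let $q=x^TM_Ax$. Then $\sum_j\langle g_j,x\rangle^2$ has the law of $qY$, where $Y$ is chi-squared with six degrees of freedom. Since $\E e^{-sqY/2}=(1+sq)^{-3}$ and $\E Y^{-2}=1/8$,
\begin{equation}\label{eq:rep}
\E_g\psi_g(x)=2\int_0^1\frac{1-s}{(1+sq)^3}\,ds=w_A(x),\qquad
\E_g\psi_g(x)^2\le\min\Big\{1,\frac2{q^2}\Big\}\le6w_A(x)^2 .
\end{equation}

Let $\omega=(u,g_1,\dots,g_6)$, and let $Q_0$ make these seven vectors independent $\cN(0,I_d/L)$. For a unit vector $v$ and $A\in\cA$, let $Q_{v,A}$ make them independent with $u\sim\cN(v,I_d/L)$ and $g_j\sim\cN(0,M_A)$. The vector $u$ contributes $L/2$ to the relative entropy. Each $g_j$ contributes
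\[
\tfrac12\big(L\tr A-\log\det(I_d+LA)\big)\le L/2 .
\]

\paragraph{Inequality~\eqref{eq:G}.}
Let $\zeta_i=\langle u,z_i\rangle\psi_g(z_i)$ and $\Phi=\sum_i(\epsilon\zeta_i-\epsilon^2\zeta_i^2/2)$. For fixed $\omega$, the $\zeta_i$ are independent and symmetric, because $\psi_g$ is even. Since $\cosh x\le e^{x^2/2}$, we have $\E e^\Phi\le1$. By~\eqref{eq:rep},
\begin{align*}
\int\Phi\,dQ_{v,A}&\ge\epsilon\langle v,G_A(z)\rangle-3\epsilon^2\sum_iw_A(z_i)^2\Big(\langle v,z_i\rangle^2+\frac{\|z_i\|_2^2}L\Big)\\
&\ge\epsilon\langle v,G_A(z)\rangle-3\epsilon^2\|V_A(z)\|_{(L)}.
\end{align*}
By~\eqref{eq:pac}, the left side is at most $9L/2$ for all $v$ and $A$. Taking the supremum over $v$ gives~\eqref{eq:G}.

\paragraph{Inequality~\eqref{eq:W}.}
For $x\in[0,1]$, we have $e^{-x}\le1-x/2$. Hence
\[
\Phi=\sum_i\Big(\tfrac12\E_{z_i}\psi_g(z_i)-\psi_g(z_i)\Big)
\]
satisfies $\E e^\Phi\le1$. Apply~\eqref{eq:pac} with $\omega=g$ alone, so that the relative entropy is at most $3L$. By~\eqref{eq:rep} and Fubini's theorem, $\frac12\E W_A(z)-W_A(z)\le4L$ for all $A$. \qed

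\subsection{Proof of Lemma~\ref{lem:ladder}}

\paragraph{Fixed sets.}
Let $B_1,\dots,B_s$ be disjoint sets. Put $\nu_j=\nu(B_j)$ and $e_j=\sqrt{N(B_j)}-\sqrt{\nu_j}$. We claim that
\begin{equation}\label{eq:fixed}
\Prob\Big(\sum_je_j^2>x+s\Big)\le5^se^{-x/2}\qquad\text{for all }x\ge0 .
\end{equation}
Sets with $\nu_j=0$ can be discarded. By independence of the observations and disjointness of the sets,
\[
\E\exp\Big(\sum_j\lambda_jN(B_j)\Big)\le\exp\Big(\sum_j\nu_j(e^{\lambda_j}-1)\Big)\qquad\text{for all real }\lambda_j .
\]
For $y\in\mathbb Z^s$, let $E_y$ be the event that $\operatorname{sign}(y_j)e_j\ge\sqrt{|y_j|}$ for all $j$. If this event is nonempty, then $b_j:=\sqrt{\nu_j}+\operatorname{sign}(y_j)\sqrt{|y_j|}\ge0$ for all $j$. Take $e^{\lambda_j}=b_j/\sqrt{\nu_j}$, passing to a limit if $b_j=0$. On $E_y$, we have $\lambda_jN(B_j)\ge\lambda_jb_j^2$. The inequality $\log t\ge1-1/t$ gives
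\[
\nu_j(e^{\lambda_j}-1)-\lambda_jb_j^2\le-(b_j-\sqrt{\nu_j})^2=-|y_j|.
\]
Markov's inequality now yields $\Prob(E_y)\le e^{-\|y\|_1}$. If $\sum_je_j^2>x+s$, then $E_y$ occurs for $y_j=\operatorname{sign}(e_j)\lfloor e_j^2\rfloor$, and $\|y\|_1>x$. Since $\sum_{y\in\mathbb Z}e^{-|y|/2}\le5$, a union bound proves~\eqref{eq:fixed}.

\paragraph{All ladders.}
Choose at most $n$ quantiles of $\nu$ so that each open gap between them, including the unbounded gaps, has $\nu$-mass at most $1$. A ladder has $k+2$ finite endpoints. Let $B'$ be the union of the gaps that contain an endpoint, so that $\nu(B')\le k+2$. Let $B_j=(c+rJ_j)\setminus B'$.

The disjoint sets $B_0,\dots,B_{k+1},B'$ are determined by the sign of $r$ and the positions of the endpoints relative to the quantiles. These are the signs of $O(kn)$ affine functions of $(c,r)\in\R^2$, so only $O(k^2n^2)$ families of sets arise. Apply~\eqref{eq:fixed} to all of them, and recall that $k\le C\log n$. With probability at least $1-\delta'$, every family satisfies
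\[
\Big(\sum e_j^2\Big)^{1/2}\le\beta:=C\sqrt{\log(n/\delta')},
\]
where the sum includes the term for $B'$.

Since $(\sqrt{a+b}-\sqrt a)^2\le b$, removing $B'$ from the cells changes $h_\nu(c,r)$ by at most $\sqrt{k+2}$ in Euclidean norm. It changes $h_N(c,r)$ by at most $\sqrt{N(B')}\le\sqrt{k+2}+\beta$. Hence $\|h_N(c,r)-h_\nu(c,r)\|_2\le2\beta+2\sqrt{k+2}$. \qed

\section{Plane and list estimators}

\subsection{Proof of Lemma~\ref{lem:plane}}\label{app:plane}

Let $A$ be the balanced matrix chosen by the estimator. Write $M=M_A$, $W=W_A(y)$ and $V=V_A(y)$. By~\eqref{eq:balanced},
\[
\|VM\|_*\le\|V\|_\op\tr A+\frac{\tr V}L\le\frac98W .
\]
Thus $\|K\|_*\le9/4$, and the third singular value of $K$ is at most $3/4$. This gives $\|K_2\|_\op\le3/4$ and $\|(I_d-K_2)^{-1}\|_\op\le4$.

Let $b=(\mu-\theta)/\rho$, so that $y_i=z_i+b$ and $\|b\|_2\le\eta$. Since $\|M\|_\op\le2$, we have $b^TMb\le2\eta^2$. Put $w_i=w_A(y_i)$ and $w_i'=w_A(z_i)$.

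\paragraph{Step 1: The score at $\mu$ is small.}
The number $w_A(x)^{-1/2}$ is the Euclidean norm of $(1,M^{1/2}x)$. Hence $w_i^{-1/2}$ and $(w_i')^{-1/2}$ are both at least $1$ and differ by at most $\sqrt2$. Their ratio, in either order, is at most $1+\sqrt2$, and so $w_i'\le6w_i$. It follows that
\[
\frac L{\epsilon^2}\le W_A(z)\le6W,\qquad
V_A(z)\preceq72\sum_iw_i^2(y_iy_i^T+bb^T)\preceq72(V+Wbb^T).
\]
Therefore $\|V_A(z)\|_{(L)}\le72(9/8+2)W=225W$, and~\eqref{eq:G} gives
\begin{equation}\label{eq:score}
\|G_A(z)\|_2\le675\epsilon W+30\epsilon W=705\epsilon W .
\end{equation}

\paragraph{Step 2: Linearization.}
Define
\[
D_i=y_i^TMy_i-z_i^TMz_i=b^TM(y_i+z_i)=2y_i^TMb-b^TMb .
\]
By the Cauchy--Schwarz inequality and Step 1,
\[
|D_i|\le\sqrt2\,\eta\,\big(w_i^{-1/2}+(w_i')^{-1/2}\big)\le5\eta\,(w_i')^{-1/2}.
\]
We have $w_i'=w_i+w_iw_i'D_i$. In particular, $|W_A(z)-W|\le5\eta W$. Substituting the identity into itself gives
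\[
w_i'=w_i+2w_i^2\,y_i^TMb+c_iw_i^2,\qquad c_i:=w_i'D_i^2-b^TMb,\qquad|c_i|\le25\eta^2 .
\]
Since $G_A(z)=\sum_iw_i'y_i-W_A(z)b$, we obtain
\begin{equation}\label{eq:lin}
G_A(z)=G_A(y)-W(I_d-K)b+R,\qquad R:=\sum_ic_iw_i^2y_i-(W_A(z)-W)b .
\end{equation}
For a unit vector $v$, the Cauchy--Schwarz inequality and~\eqref{eq:balanced} give
\[
\Big|\sum_ic_iw_i^2\langle v,y_i\rangle\Big|\le25\eta^2\Big(\sum_iw_i^2\Big)^{1/2}(v^TVv)^{1/2}\le27\eta^2W .
\]
Hence $\|R\|_2\le32\eta^2W$.

\paragraph{Step 3: Solving for $b$.}
By~\eqref{eq:score} and~\eqref{eq:lin},
\[
(I_d-K_2)b=\frac{G_A(y)}W+K_1b+e,\qquad\|e\|_2\le705\epsilon+32\eta^2 .
\]
Thus the point $\mu-\rho(I_d-K_2)^{-1}e$ belongs to $\Pi(\theta,\rho)$. Its distance from $\mu$ is at most $4\rho(705\epsilon+32\eta^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:list}}\label{app:list}

Put $\epsilon=\eta_0^2$, and take $C_1\ge4(\epsilon^{-2}+4)$. Since $\|a\|_2^{-2}\le n$, we have $n\ge C_1L$. Enlarging $C_1$ therefore lets us assume that $n$ exceeds any absolute constant.

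Each node has at most $(4\kappa+1)^2\le\kappa^3$ children, and $\kappa^T\le2\kappa^2\sqrt n$. The list thus has at most $2n^2\kappa^{3T}\le16\kappa^6n^{7/2}\le n^4$ points.

Let $r_0=\sqrt{C_1}\,r_L(a)$. If $r_0=0$, then some data point equals $\mu$ almost surely. We may therefore assume that $r_0>0$.

\paragraph{Step 1: There is enough weight above scale $r_0$.}
Fix $A\in\cA$. For $a_i\ne0$, let $t_i=\tr(M_A\Sigma_i)/r_0^2$. Jensen's inequality gives $\E w_A(Z_i/r_0)\ge1/(1+t_i)$. By the Cauchy--Schwarz inequality,
\[
1=\Big(\sum_ia_i\Big)^2\le\Big(\sum_{a_i\ne0}\frac1{1+t_i}\Big)\Big(\|a\|_2^2+\frac{\tr(M_A\Sigma_a)}{r_0^2}\Big).
\]
Both terms in the last factor are at most $1/(C_1L)$, because $r_0^2=C_1L\|\Sigma_a\|_{(L)}$. Hence $\E W_A(Z/r_0)\ge C_1L/2$. Apply~\eqref{eq:W} at scale $r_0$, and note that $W_A(Z/\rho)$ is nondecreasing in $\rho$. With probability at least $1-e^{-L}$,
\begin{equation}\label{eq:mass}
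W_A(Z/\rho)\ge L/\epsilon^2\qquad\text{for all }A\in\cA\text{ and all }\rho\ge r_0 .
\end{equation}

There are at most $T$ powers of $\kappa$ in $(r_0,2\kappa\sqrt n\,r_0]$, and they are deterministic. With probability at least $1-Te^{-L}$, inequality~\eqref{eq:G} holds for $z=Z/\rho$ at each scale $\rho=r/\eta_0$, where $r$ is such a power.

\paragraph{Step 2: There is a good root.}
Let $J=\{i:\|Z_i\|_2\le\sqrt n\,r_0\}$. Indices outside $J$ contribute at most $L$ in total to $W_0(Z/r_0)$. Hence~\eqref{eq:mass} implies $|J|\ge L/\epsilon^2-L\ge2L+1$.

Let $i$ be the first index in $J$. Condition on $Z_i$ and on all the other noise vectors up to sign. This determines $J$, and the remaining signs are independent and uniform. If $|J|\ge2L+1$, then except with conditional probability $2^{-2L}\le e^{-L}$, some $j\in J\setminus\{i\}$ satisfies $\langle Z_i,Z_j\rangle\le0$.

If $\|Z_i\|_2\le r_0$, then $X_i$ is the required point. Otherwise,
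\[
r_0<\|X_i-\mu\|_2\le\|X_i-X_j\|_2\le2\sqrt n\,r_0 .
\]
The root $(X_i,r)$ for this pair then satisfies $\|X_i-\mu\|_2\le r$ and $r\in(r_0,2\kappa\sqrt n\,r_0]$.

\paragraph{Step 3: Descent.}
Suppose that a node $(\theta,r)$ satisfies $\|\theta-\mu\|_2\le r$ and $r\in(r_0,2\kappa\sqrt n\,r_0]$. Lemma~\ref{lem:plane}, with $\rho=r/\eta_0$ and $\eta=\eta_0$, gives
\[
\operatorname{dist}\big(\mu,\Pi(\theta,r/\eta_0)\big)\le6000\,\eta_0r=\frac r{2\kappa}.
\]
The projection of $\mu$ onto this plane is within $r$ of the projection $p$ of $\theta$. It is therefore within $r/(2\kappa)$ of the center of some child. That child $(\theta',r/\kappa)$ satisfies $\|\theta'-\mu\|_2\le r/\kappa$.

After at most $T$ such steps, the radius is at most $r_0$. The total failure probability is at most $(T+2)e^{-L}\le e^{-L}\log n$. \qed

\section{Reflection estimator}\label{app:reflect}

We prove Theorem~\ref{thm:reflect}. Assume that $t^*=0$, and let $\nu=\E N$ and $\Delta=2|\that|$. We may assume that $\Delta>0$. Write the bound of Lemma~\ref{lem:ladder} as $\Gamma/4$, where $\Gamma=C\sqrt{L'}\ge1$, and work on the event of that lemma.

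\paragraph{Step 1: The measure $\nu$ is nearly invariant under a shift by $\Delta$.}
This step uses only symmetry. Since $h_\nu(c,r)=h_\nu(-c,-r)$, we have $D(\that)\le D(0)\le\Gamma/2$. Therefore $\|h_\nu(c,r)-h_\nu(2\that-c,-r)\|_2\le\Gamma$ for all ladders. Also $h_\nu(2\that-c,-r)=h_\nu(c-2\that,r)$. As $c$ is arbitrary,
\begin{equation}\label{eq:shift}
\|h_\nu(c,r)-h_\nu(c+\Delta,r)\|_2\le\Gamma\qquad\text{for all }c,r .
\end{equation}
For $r>0$, the cells partition $[c,\infty)$, so $\|h_\nu(c,r)\|_2^2=\nu[c,\infty)\le n$. By the triangle inequality, $\sqrt{\nu[c,\infty)}-\sqrt{\nu[c+\Delta,\infty)}\le\Gamma$. Thus
\begin{equation}\label{eq:flat}
\nu[c,c+\Delta)\le2\Gamma\sqrt n\qquad\text{for all }c .
\end{equation}

\paragraph{Step 2: Accurate samples create an imbalance.}
By unimodality and~\eqref{eq:flat}, the density of $\nu$ on $[\Delta,\infty)$ is at most
\[
\lambda:=2\Gamma\sqrt n/\Delta .
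\]
Let $P$ be symmetric and unimodal about $0$, and let $t>0$. Then $P[0,t)-P[\Delta,\Delta+t)\ge0$. We claim that this difference is at least $\frac15\min\{1,\Delta/t\}$ if $P$ has variance at most $(t/4)^2$.

Indeed, Chebyshev's inequality gives $P[0,t)\ge15/32$, $P[t,\infty)\le1/32$ and $P[t/2,\infty)\le1/8$. If $\Delta\ge t$, the difference is at least $7/16$. If $\Delta<t$, monotonicity of the density shows that it equals
\[
P[0,\Delta)-P[t,t+\Delta)\ge\frac\Delta tP[0,t)-\frac{2\Delta}tP[t/2,t)\ge\frac{7\Delta}{32t}.
\]
Summing over the observations, we get
\begin{equation}\label{eq:drop}
U(t):=\nu[0,t)-\nu[\Delta,\Delta+t)\ge\frac{m_\sigma(t/4)}{20}\min\Big\{1,\frac\Delta t\Big\}.
\end{equation}

\paragraph{Step 3: The imbalance is small across all scales.}
Let $t_l=2^{l+2}\sigma_1$ for $l\ge0$. Apply~\eqref{eq:shift} to the ladder $(0,t_0)$, whose cells are $I_j=t_0J_j$. The numbers $e_j=|\sqrt{\nu(I_j)}-\sqrt{\nu(I_j+\Delta)}|$ satisfy $\sum_je_j^2\le\Gamma^2$. For $j\le k$, we have $\nu(I_j+\Delta)\le\lambda t_j$, and hence
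\[
\nu(I_j)-\nu(I_j+\Delta)\le e_j^2+2e_j\sqrt{\lambda t_j}.
\]
Summing over $j\le l$ gives
\begin{equation}\label{eq:Ul}
U(t_l)\le\Gamma^2+2\sum_{j\le l}e_j\sqrt{\lambda t_j},\qquad0\le l\le k .
\end{equation}

We next show that $\lambda t_0\ge\Gamma^2$. By flatness, we may assume that $n\ge m_\sigma(\sigma_1)\ge60\Gamma^2$. If $t_0\ge\Delta$, then $\lambda t_0\ge2\Gamma\sqrt n\ge\Gamma^2$. Otherwise,~\eqref{eq:drop} and~\eqref{eq:Ul} give $3\Gamma^2\le U(t_0)\le\Gamma^2+2\Gamma\sqrt{\lambda t_0}$, with the same conclusion.

Dividing~\eqref{eq:Ul} by $\sqrt{\lambda t_l}$, we obtain
\[
\frac{U(t_l)}{\sqrt{\lambda t_l}}\le2^{-l/2}\Gamma+2\sum_{j\le l}2^{-(l-j)/2}e_j .
\]
By Young's convolution inequality, the right side has $\ell_2$-norm at most $9\Gamma$ as a sequence in $l$. Now insert~\eqref{eq:drop}, and use $\min\{1,\Delta^2/t^2\}/(\lambda t)=\chi(\Delta/t)/(2\Gamma\sqrt n)$. This gives
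\begin{equation}\label{eq:sum}
\sum_{l=0}^km_\sigma(t_l/4)^2\,\chi(\Delta/t_l)\le C\Gamma^3\sqrt n .
\end{equation}

\paragraph{Step 4: Conclusion.}
The bound $\lambda t_0\ge\Gamma^2$ says that $\Delta/t_0\le2\sqrt n/\Gamma$. Since $2^k\ge2n$ and $\Gamma\ge1$,
\[
\sum_{l>k}n^2(\Delta/t_l)^3\le\sqrt n .
\]
So~\eqref{eq:sum} remains valid, with a larger constant, when the sum runs over all $l\ge0$.

Assign each index $i$ with $\sigma_i<\infty$ to the least $l$ such that $\sigma_i\le t_l/4$. Then $\sigma_i\ge t_l/8$, so $\chi(\Delta/\sigma_i)\le512\,\chi(\Delta/t_l)$. The indices assigned to $l$ sum to at most $m_\sigma(t_l/4)^2$. Hence $F_\sigma(\Delta)\le C\Gamma^3\sqrt n\le C\sqrt{nL'^3}$, and Lemma~\ref{lem:pop}(i) completes the proof. \qed

\section{Proofs for the hybrid estimator}\label{app:hybrid}

\subsection{Proof of Theorem~\ref{thm:reduction}}

By Hoeffding's inequality, $\sum_{i\in I_1}a_i\ge1/4$ except with probability $\exp(-\|a\|_2^{-2}/8)\le\delta/8$. On this event, restrict $a$ to $I_1$ and renormalize it. The resulting weight vector $a'$ has $\|a'\|_2^{-2}\ge C_1L$ and $r_L(a')\le4r_L(a)$. By Theorem~\ref{thm:list}, the list has at most $n^4$ points. Except with probability $e^{-L}\log n\le\delta/8$, it contains a point $\theta_{j^*}$ with
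\[
r:=\|\theta_{j^*}-\mu\|_2\le4\sqrt{C_1}\,r_L(a).
\]

Condition on the partition and on $(X_i)_{i\in I_1}$. The directions $v_{jl}$ are now fixed, there are at most $n^8$ of them, and the samples in $I_2$ retain their original laws. Except with total probability $\delta/4+\delta/2$, we have $|\that_{jl}-\langle v_{jl},\mu\rangle|\le\xi$ for all pairs.

On this event, the criterion in Step 4 is at most $r+\xi$ at $\theta_{j^*}$. It is therefore at most $r+\xi$ at the output $\theta_j$. If $j\ne j^*$, then with $v=v_{jj^*}$,
\[
\|\theta_j-\theta_{j^*}\|_2\le|\langle v,\theta_j\rangle-\that_{jj^*}|+|\langle v,\theta_{j^*}\rangle-\that_{jj^*}|\le2r+2\xi .
\]
In either case, $\|\muhat-\mu\|_2\le3r+2\xi$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Relabel the samples so that $\pi$ is the identity. Let $m_0=m_\sigma(\sigma_1)\ge CL$, and take $a_i=\tau(\sigma)^2/\sigma_i^2$. Then $\|a\|_2^2\le\max_ia_i\le1/m_0$ and $\Sigma_a\preceq\tau(\sigma)^2S$. By Lemma~\ref{lem:pop}(ii),
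\[
r_L(a)\le\tau(\sigma)\sqrt{\tr S}+\Delta_L(\sigma)\sqrt{\|S\|_\op}.
\]

By Hoeffding's inequality, $|I_2\cap\{1,\dots,j\}|\ge j/4$ for all $m_0\le j\le n$, except with probability $\sum_{j\ge m_0}e^{-j/8}\le\delta/4$. The value $m_\sigma(t)$ is always either $0$ or at least $m_0$. On this event, every projection of the second half therefore satisfies the hypotheses of Theorem~\ref{thm:reflect} for the profile $\|S\|_\op^{1/2}\sigma$.

Take $\delta'=\delta/(2n^8)$, so that $L'\le10L$. By Theorem~\ref{thm:reflect} and Lemma~\ref{lem:pop}(i), Theorem~\ref{thm:reduction} applies with $\xi=C\Delta_L(\sigma)\|S\|_\op^{1/2}$. \qed

\section{Proof of the minimax lower bound}\label{app:lower}

We prove Theorem~\ref{thm:lower}. It suffices to establish each of the two terms separately.

\subsection{The trace term}

Let $Z_i\sim\cN(0,\min\{\sigma_i,t\}^2S)$ for a large finite $t$, and restrict $\mu$ to the range of $S$. The inverse-variance weighted mean is sufficient. Its law is $\cN(\mu,\tau_t^2S)$, and $\tau_t\ge\tau(\sigma)/2$ once $t$ is large enough.

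In a Gaussian shift model, the observation itself is minimax for every bowl-shaped loss~\cite[Proposition 8.6]{vdV}. Hence every estimator satisfies
\[
\sup_\mu\Prob(\|\muhat-\mu\|_2>r)\ge\Prob(\tau_t\|g\|_2>r),\qquad g\sim\cN(0,S).
\]
Since $\E\|g\|_2^4\le3(\tr S)^2$, the Paley--Zygmund inequality gives $\Prob(\|g\|_2^2>\tr S/4)\ge3/16>\delta$. Thus $R_\delta(\cG(\sigma,S))\ge\tau(\sigma)\sqrt{\tr S}/4$.

\subsection{A two-point principle}\label{app:twopoint}

Let $v$ be a leading unit eigenvector of $S$. For the remaining lower bounds, the center and the noise are scalar multiples of $\|S\|_\op^{1/2}v$. Since $\|S\|_\op vv^T\preceq S$, it suffices to treat $d=1$ and $S=1$, and then multiply by $\|S\|_\op^{1/2}$.

Let $p$ be a mixture of symmetric laws, and suppose that $n\ge\ell$. Write $H^2=\int(\sqrt p-\sqrt{p(\cdot-\Delta)})^2$. Suppose that:
\begin{itemize}
\item[(a)] $nH^2\le\ell/4$;
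\item[(b)] if $n$ mixture components are drawn independently, the resulting model lies outside the class with probability less than $\delta$.
\end{itemize}
Then the minimax error of the class is at least $\Delta/2$.

To see this, suppose that an estimator has error at most $r<\Delta/2$ with probability at least $1-\delta$ throughout the class. By (b), it fails with probability less than $2\delta$ under i.i.d.\ sampling from $p$, and likewise from $p(\cdot-\Delta)$. On the other hand, the sum of the two error probabilities of any test is at least half the squared Hellinger affinity~\cite[Section 2.4]{Tsybakov}. This quantity is
\[
\tfrac12(1-H^2/2)^{2n}\ge\tfrac12e^{-2nH^2}\ge\tfrac12\sqrt\delta\ge4\delta,
\]
which is a contradiction.

\subsection{The heterogeneity term}

By flatness, $n\ge C\ell$. Let $n_0=\lfloor n/4\rfloor$. For a small constant $c_0\le1/6$, put
\[
\Delta=c_0^2\Delta_\ell(\sigma),\qquad s=c_0\Delta_\ell(\sigma)\sqrt{n/\ell},\qquad s_j=\min\{\sigma_j,s\}.
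\]
Then $\Delta/s=c_0\sqrt{\ell/n}\le1$, and $s\le\sigma_{n_0}$ by Lemma~\ref{lem:pop}(iii). Define $p=f+g$, where
\[
f=\frac2n\sum_{j\le n_0}\phi_{s_j},\qquad g=\Big(1-\frac{2n_0}n\Big)\phi_s\ge\frac{\phi_s}2 .
\]

\paragraph{Condition (b).}
We must check that the $j$-th smallest sampled standard deviation is at most $\sigma_j$, for every $j$. Let $m_0=m_\sigma(\sigma_1)\ge C\ell$.

For $j\ge n_0$ the claim is automatic, since all sampled standard deviations are at most $s$. For $m_0\le j<n_0$, the number of sampled standard deviations not exceeding $\sigma_j$ dominates a $\mathrm{Bin}(n,2j/n)$ variable. By the Chernoff bound, it is less than $j$ with probability at most $e^{-j/4}$. The case $j<m_0$ follows from the case $j=m_0$. The total failure probability is at most $5e^{-m_0/4}<\delta$.

\paragraph{Condition (a).}
Let a subscript $\Delta$ denote translation by $\Delta$. By the triangle inequality,
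\[
H\le\big\|\sqrt{f+g}-\sqrt{f_\Delta+g}\big\|_{L^2}+\big\|\sqrt g-\sqrt{g_\Delta}\big\|_{L^2}.
\]
The second term is at most $\Delta/(2s)$. We split the square of the first term into two regions.

On $\{|x|>2s\}$, the integrand is at most
\[
(\sqrt f-\sqrt{f_\Delta})^2\le\frac2n\sum_{j\le n_0}\Big(\sqrt{\phi_{s_j}}-\sqrt{\phi_{s_j}(\cdot-\Delta)}\Big)^2 .
\]
Since $\Delta\le s$, the integral of each squared difference over this region is at most
\[
\Delta^2\int_{|x|>s}\Big(\big(\sqrt{\phi_{s_j}}\big)'\Big)^2
=\Delta^2\int_{|x|>s}\frac{x^2}{4s_j^4}\phi_{s_j}(x)\,dx\le\frac{3\Delta^2}{4s^2},
\]
where the last step uses $1\le x^2/s^2$ and the Gaussian fourth moment.

On $\{|x|\le2s\}$, we have $g\ge c/s$, so the integrand is at most $(f-f_\Delta)^2/(4g)\le Cs(f-f_\Delta)^2$. For $i\le j$ and $t^2=s_i^2+s_j^2$,
\[
\int\big(\phi_{s_i}-\phi_{s_i}(\cdot-\Delta)\big)\big(\phi_{s_j}-\phi_{s_j}(\cdot-\Delta)\big)
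=2\big(\phi_t(0)-\phi_t(\Delta)\big)\le\frac{\chi(\Delta/s_j)}\Delta .
\]
There are $2j-1$ ordered pairs whose larger index is $j$. Moreover, $\chi(\Delta/s_j)\le\chi(\Delta/\sigma_j)+(\Delta/s)^3$. By Lemma~\ref{lem:pop}(i), $F_\sigma(\Delta)\le c_0^2\sqrt{n\ell^3}$. Therefore
\[
\int(f-f_\Delta)^2\le\frac8{n^2\Delta}\Big(F_\sigma(\Delta)+n^2(\Delta/s)^3\Big)\le\frac{16c_0^2\sqrt{n\ell^3}}{n^2\Delta}.
\]

Combining the bounds,
\[
nH^2\le C\Big(\frac{n\Delta^2}{s^2}+\frac s\Delta\cdot\frac{c_0^2\sqrt{n\ell^3}}n\Big)=C(c_0^2+c_0)\,\ell .
\]
This is at most $\ell/4$ when $c_0$ is small enough. The two-point principle gives the lower bound $c_0^2\Delta_\ell(\sigma)\|S\|_\op^{1/2}/2$. \qed

\section{Proofs for computation}\label{app:comp}

\subsection{Proof of Lemma~\ref{lem:balanced}}

Suppose that $A$ is not balanced. Write $w_i=w_A(y_i)$, $W=W_A(y)$ and $V=V_A(y)$, and let $A'$ be the updated matrix, which lies in $\cA$. Put $t_i=w_i\,y_i^T(vv^T-A)y_i$. Then $-1\le t_i\le L$ and $w_{A'}(y_i)=w_i/(1+\gamma t_i)$.

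Since $\tr(M_AV)=\sum_iw_i(1-w_i)\le W$, we have
\[
\beta:=\sum_iw_it_i=\|V\|_{(L)}-\tr(M_AV)\ge W/8 .
\]
The inequality $(t_i+1)(L-t_i)\ge0$ gives $\sum_iw_it_i^2\le(L-1)\beta+LW\le9L\beta$. Using $1/(1+x)\le1-x+2x^2$ for $x\ge-1/2$, we obtain
\[
W_{A'}(y)\le W-\gamma\beta+18\gamma^2L\beta=W-\frac{\gamma\beta}2\le\Big(1-\frac1{576L}\Big)W .
\]
Finally, $M_A\preceq(L+1)M_0$ for every $A\in\cA$, so $W_A(y)\ge W_0(y)/(L+1)$. This bounds the number of updates. \qed

\subsection{Proof of Proposition~\ref{prop:time}}

The forest has $O(n^{7/2})$ nodes. Expanding a node takes polynomial time, by Lemma~\ref{lem:balanced} and $L\le n$. Step 3 makes polynomially many calls to the reflection estimator.

In one such call, the counts defining $D$ depend on $(t,c,r)$ only through the signs of $O(nk)$ affine functions on $\R^3$. The faces of the corresponding arrangement can be enumerated in polynomial time~\cite{EOS}. Each face with $r\ne0$ carries one value of the discrepancy and projects onto an interval of the $t$-axis. The number $D(t)$ is the largest value among the faces whose intervals contain $t$. Hence $D$ is piecewise constant with polynomially many pieces, and it can be minimized by inspecting them. \qed

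\section{Proofs without unimodality}\label{app:sym}

We prove Theorem~\ref{thm:sym}.

\paragraph{Part (i).}
The condition $C\sqrt{nL}\le m\le n$ implies $m\ge C^2L$. Let $a$ be uniform on $m$ samples with covariance at most $S$. Then
\[
r_L(a)\le\sqrt{\tr S/m}+\sqrt{nL\|S\|_\op}/m .
\]
Except with probability $e^{-m/8}\le\delta/4$, at least $m/4$ of these samples belong to $I_2$.

Fix a direction, translate so that the projected center is $0$, and put $s=\|S\|_\op^{1/2}$. Step 1 of Appendix~\ref{app:reflect} used only symmetry. With probability at least $1-\delta/(2n^8)$, inequality~\eqref{eq:flat} therefore holds with $\Gamma=C\sqrt L$ and $\Delta=2|\that|$. By Chebyshev's inequality, $\nu[-2s,2s]\ge3m/16$. If $\Delta>0$, covering $[-2s,2s]$ by intervals of length $\Delta$ gives
\[
\frac{3m}{16}\le\Big(\frac{4s}\Delta+1\Big)\,2\Gamma\sqrt n .
\]
We may assume that $m\ge32\Gamma\sqrt n$, and then $\Delta\le64s\Gamma\sqrt n/m$. Theorem~\ref{thm:reduction} completes the proof.

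\paragraph{Part (ii).}
The trace term follows as in Appendix~\ref{app:lower}. For the other claims, we use the principle of Appendix~\ref{app:twopoint}.

Let $s=\max\{1,n/(5m)\}$, $p=\phi_s$ and $\Delta=s\sqrt{\ell/n}$. Then $nH^2\le n\Delta^2/(4s^2)=\ell/4$. If $s=1$, all samples have variance $1$. Otherwise, view $p$ as a mixture of its restrictions to $[-1,1]$ and to the complement. Both are symmetric. The first has variance at most $1$ and weight at least $2\phi_1(1)/s\ge2m/n$. It is therefore drawn at least $m$ times, except with probability $e^{-m/4}<\delta$. This gives the lower bound $\Delta/2\ge\sqrt{n\ell}/(10m)$.

Finally, suppose that $m\le\sqrt{n\ell/32}$. Let $p_0=2m/n<1$ and $\vartheta=(1-p_0)/(1+p_0)$. For an arbitrary $\Delta>0$, let $p$ give mass $p_0\vartheta^{|j|}$ to $j\Delta$, for each $j\in\mathbb Z$. The Hellinger affinity between $p$ and its translate by $\Delta$ is
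\[
\frac{2\sqrt\vartheta}{1+\vartheta}=\sqrt{1-p_0^2}.
\]
Hence $nH^2\le2np_0^2\le\ell/4$. View $p$ as a mixture of its atom at $0$ and a symmetric remainder. The atom has variance $0$ and is drawn at least $m$ times, except with probability $e^{-m/4}<\delta$. The minimax error is thus at least $\Delta/2$ for every $\Delta$, so it is infinite. \qed

\end{document}
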